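\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sB}{\mathsf B}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sH}{\mathsf H}
\newcommand{\sG}{\mathsf G}
\newcommand{\sr}{\mathsf r}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the first eigenpair of singularly perturbed operators\\ with a general random drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet spectral problem for a singularly perturbed convection-diffusion operator in dimension $N\ge3$. The drift is a gradient-like field plus a small, rapidly oscillating random field with finite range of dependence. The random part need not be isotropic, potential or divergence free. We prove that almost surely the first eigenvalue equals $\ve\overline\sigma+o(\ve)$, where $\overline\sigma$ is read off from the linearized effective drift at its zeros. We also find the zero selected by the ground state and the Gaussian profile of the ground state near it. In dimension one the formula is false.
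\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain and let
\begin{equation}\label{op}
\mathcal L_\ve u=\ve^2\Delta u+\ve\, b(x,x/\ve,\omega)\cdot\nabla u ,
\end{equation}
where $b(x,y,\omega)$ is a random vector field, stationary in the fast variable $y$. We study, as $\ve\to0$, the problem
$$
\mathcal L_\ve u=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
$$
Its first eigenvalue $\lambda_\ve$ is real, simple and negative, with an eigenfunction $u_\ve>0$. The number $-\lambda_\ve/\ve$ is the rate at which a weakly diffusing substance, carried by the flow $b$, is washed out of $\Omega$. The function $u_\ve$ tells which starting points contribute to what remains.

For a non-oscillating drift with hyperbolic recurrent set, the limit of $\lambda_\ve/\ve$ was found by Kifer \cite{Ki80,Ki90}. The same local quantities select the vanishing viscosity limit in ergodic Hamilton--Jacobi problems \cite{AIPS}; when they coincide, the limit may fail to exist \cite{LTY}. Piatnitski and Rybalko \cite{PR} treated locally periodic coefficients. They showed that the limit of $\lambda_\ve/\ve$ is determined by Ornstein--Uhlenbeck operators attached to the hyperbolic zeros of an effective drift, and that the zero with the largest eigenvalue selects the ground state. Limit cycles were added in \cite{PRR}. The non-periodic counterpart of these results is posed in \cite{PR} as an open problem.

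For random coefficients, the results known to us concern the leading order. The equation for $W_\ve=-\ve\log u_\ve$ can be homogenized \cite{LS,KRV}, and Armstrong and Souganidis \cite{AS} obtained in this way the limit of the first eigenvalue in a stationary ergodic medium. In the presence of a zero of the effective drift this order is not informative, because $\lambda_\ve\to0$.

The periodic argument for the next order does not carry over, for two reasons. First, it rests on a bounded invariant density and a bounded flux corrector, which bring the operator to divergence form. A general random drift comes with neither. Second, a random drift creates traps, that is, regions where it points inwards. They occur also where the effective drift is far from zero. One trap with holding time larger than $1/\ve$, among the $\ve^{-N}$ cells of the medium, would change the answer. In dimension one this does happen (Section~\ref{s:ex}).

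We solve the problem for $N\ge3$ and an arbitrary small perturbation, generated locally by a Poisson process, of a gradient-like field. The size of the perturbation does not depend on $\ve$. This is the random version of the class of examples in \cite[Remark 3]{PR}.

Near a zero of the effective drift one has to homogenize a diffusion in a non-reversible random medium. Bricmont and Kupiainen \cite{BK} and Sznitman and Zeitouni \cite{SZ} did this for small isotropic disorder; see also \cite{BZ,F}, and \cite{BB} for reflection symmetry. In those works symmetry makes the mean drift vanish at every scale. Here the mean drift varies with $x$. Its zero has to be located to within $o(\sqrt\ve)$, and its linearization has to be found. We therefore prove the required multiscale estimates from scratch, without symmetry.

Several ingredients are borrowed. Tolerating one bad region per scale goes back to \cite{BK,SZ}, and exits from balls of random radius are used in \cite{BZ}. We combine them with the compactness method of \cite{AL} and, in the spirit of \cite{ASm}, with concentration of measure. Escaping from traps along many disjoint tubes is an idea of Sznitman \cite{Sz}. Away from the zeros we use Kalikow's averaging against the Green function \cite{Ka,Sch}, with a weight that also gives higher moments. Girsanov's formula is used for linear response as in \cite{GMP}. The final blow up analysis is modelled on \cite{HK,PR}.

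\section{Main results}

Let $N\ge3$, and let $\Omega$ be bounded and connected with $C^2$ boundary. We make the following assumptions.

\smallskip\noindent
(H1) $\omega$ is a Poisson process on $\R^N$ with constant intensity and independent marks. The field $b(x,y,\omega)$ is a measurable function of $x\in\overline\Omega$ and of the configuration $\omega-y$ restricted to the unit ball.

\smallskip\noindent
(H2) $b$ is $C^2$ in $x$, and $|b|+|D_xb|+|D_x^2b|\le C_0$.

\smallskip\noindent
(H3) $|b(x,y,\omega)-b_0(x)|\le\kappa$, where $b_0\in C^2(\overline\Omega;\R^N)$ has a finite nonempty set of zeros $\xi_j^0$, all in $\Omega$. There are $V\in C^3(\overline\Omega)$ and $c_0>0$ such that
\begin{equation}\label{lyap}
\nabla V(\xi_j^0)=0,\qquad b_0(x)\cdot\nabla V(x)\ge c_0\min_j|x-\xi_j^0|^2 .
\end{equation}

For instance, $b_0$ can be the gradient of a Morse function. Put $\sB_j^0=Db_0(\xi_j^0)$ and $\sH_j=D^2V(\xi^0_j)$. Then \eqref{lyap} gives $\sB_j^0z\cdot\sH_jz\ge c_0|z|^2$. Hence $\sH_j$ is invertible and $\sB_j^0$ has no eigenvalue on the imaginary axis. For a matrix $\sB$ we denote by $\sigma(\sB)$ minus the sum of the positive real parts of its eigenvalues.

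\begin{thm}\label{main}
There is $\kappa_0>0$, depending only on $\Omega,b_0,V,C_0$, with the following property. If $\kappa\le\kappa_0$, there are non-random points $\xi_j\in\Omega$, positive definite matrices $\sQ_j$ and matrices $\sB_j$ such that almost surely, as $\ve\to0$,
\begin{equation}\label{asym}
\lambda_\ve=\ve\overline\sigma+o(\ve),\qquad \overline\sigma=\max_j\sigma(\sB_j).
\end{equation}
The triple $(\xi_j,\sQ_j,\sB_j)$ tends to $(\xi_j^0,I,\sB_j^0)$ as $\kappa\to0$, uniformly in $b$.

Suppose that the maximum in \eqref{asym} is attained at a single index, and let $\overline\xi,\sQ,\sB$ correspond to it. Then almost surely:

\smallskip\noindent
(i) $u_\ve(\overline\xi+\sqrt\ve z)/u_\ve(\overline\xi)\to w(z)=e^{-\sG z\cdot z}$ locally uniformly in $\R^N$. Here $\sG$ is the symmetric solution of $4\sG\sQ\sG=\sG\sB+\sB^T\sG$ for which $\sB-4\sQ\sG$ is stable, and
$$
\tr(\sQ D^2w)+\sB z\cdot\nabla w=\overline\sigma w\quad\text{in }\R^N .
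$$
(ii) Normalize $\max u_\ve=1$. Let $h_\ve(x)$ be the probability that the diffusion generated by $\mathcal L_\ve$, started at $x$, reaches the ball of radius $\sqrt\ve$ about $\overline\xi$ before leaving $\Omega$. Then
$$
W_\ve+\ve\log h_\ve\to0\quad\text{uniformly on compact subsets of }\Omega .
$$
\end{thm}

\begin{rem}\rm
The points $\xi_j$ are the zeros of the effective drift, and $\sB_j$ is its linearization. They are constructed in Section~\ref{s:eff}. If $\sigma(\sB_j^0)$ has a single maximizer, the same is true of $\sigma(\sB_j)$ for small $\kappa$.
\end{rem}

\begin{rem}\rm
The function $-\ve\log h_\ve$ is the cost of reaching $\overline\xi$ in the given medium. Thus (ii) is the counterpart of the selection formula $W=d_{\overline H}(\cdot,\overline\xi)$ of \cite{PR}. We do not prove that this cost itself has a limit. The case $N=2$ and the case of large $\kappa$ are not treated.
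\end{rem}

Below, $B_r(y)$ is a ball and $B_r=B_r(0)$. The symbols $\PP,\EE$ refer to the medium, and $\bP_y,\bE_y$ to a diffusion started at $y$. The exit time from a set $U$ is $\tau_U$. Unless stated otherwise, the constants $c,C$ depend only on $\Omega,b_0,V,C_0$.

\section{A priori bounds}\label{s:apriori}

In this section and the next, $L=\Delta+\beta(y)\cdot\nabla$ with a measurable field $|\beta|\le C_0$, and $X_t$ is the diffusion generated by $L$. Solutions are understood in $W^{2,p}_{\rm loc}$. We freely use the Harnack inequality and the Lipschitz estimates on balls of fixed radius \cite[Chapter 9]{GT}. We also use that $X_t$ follows a polygonal line of length $d$, inside a tube of fixed width, with probability at least $e^{-C(d+1)}$.

Fix an integer $A\ge4$ so large that
\begin{equation}\label{A}
\osc_{B_{1/A}}u\le\tfrac12A^{-0.9}\osc_{B_1}u
\end{equation}
for all solutions of $Lu=0$ in $B_1$ with $|\beta|\le1$. The numbers $1,A,A^2,\dots$ are called \emph{scales}. An \emph{$s$-step} from $y$ consists in choosing $\sr$ uniformly in $[s/2,s]$ and running the diffusion until it leaves $B_\sr(y)$. Let $Z$ be the displacement and $T$ the duration of the step. Set
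$$
m_s(y)=s^{-1}\bE_yZ,\qquad q_s(y)=s^{-2}\bE_y(Z\otimes Z),\qquad t_s(y)=s^{-2}\bE_yT,\qquad F_s=(m_s,q_s,t_s).
$$
Note that $\tr q_s=7/12$. With $q_0=7/(12N)$ and $t_0=q_0/2$, It\^o's formula gives
\begin{equation}\label{small}
|m_s|+|q_s-q_0I|+|t_s-t_0|\le Cs\sup|\beta|\qquad\text{if }s\sup|\beta|\le c .
\end{equation}

Let $\delta>0$ be small. The pair $(y,s)$ is \emph{regular} if

\smallskip\noindent
(R1) $|m_s(y)|+|q_s(y)-q_0I|\le\delta$;

\smallskip\noindent
(R2) $\osc_{B_{s/A}(y)}u\le A^{-0.9}\osc_{B_s(y)}u$ for all bounded solutions of $Lu=0$ in $B_s(y)$.

\smallskip\noindent
Regularity depends only on $\beta$ in $B_s(y)$. A \emph{cell} $(z,s)$ is \emph{good} if $(y,s)$ is regular for all $y\in B_s(z)$, and \emph{bad} otherwise. A cell $(z,R)$ is \emph{$r$-clean} if $(y,s)$ is regular for all $y\in B_{3R}(z)$ and all scales $s\in[r,R/A]$.

Since $|Z|\le s$, condition (R1) with $\delta\le q_0/4$ implies
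\begin{equation}\label{steer}
\bP_y(Z\cdot e\ge cs)\ge c\quad\text{for every unit vector }e,
\end{equation}
with $c$ independent of $\delta$.

\begin{lem}\label{l:osc}
The following holds for all sufficiently small $\delta$ and $\vartheta$. Let $R\ge1/\vartheta$ be a scale, and let $D$ be a ball of radius $\vartheta R$. Suppose that $(y',s)$ is regular whenever $s\in[\vartheta R,R/A]$ is a scale and $B_s(y')\subset B_R(y)\setminus D$. Then $(y,R)$ satisfies (R2).
\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_n$ with $\delta_n,\vartheta_n\to0$. Rescale $B_R(y)$ to $B_1$ and normalize $\inf u_n=0$, $\sup u_n=1$. We may assume that the balls $D_n$ shrink to a point $z_0$. By (R2), the $u_n$ are asymptotically equicontinuous on compact subsets of $B_1\setminus\{z_0\}$. So a subsequence converges there, locally uniformly, to a continuous function $u$.

Suppose that $u-\varphi$ has a strict local maximum at $y_0\ne z_0$, where $\varphi$ is smooth and $\Delta\varphi(y_0)<0$. Let $y_n\to y_0$ be local maxima of $u_n-\varphi$. Make a step of fixed small size $s=A^{-k}$ from $y_n$. By (R1),
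$$
0=\bE u_n(y_n+Z)-u_n(y_n)\le \bE\varphi(y_n+Z)-\varphi(y_n)=\tfrac12q_0s^2\Delta\varphi(y_0)+O(s^3)+o(1),
$$
which is impossible. Minima are treated in the same way. Thus $u$ is harmonic in $B_1\setminus\{z_0\}$ and, being bounded, extends harmonically to $B_1$. By the maximum principle for $u_n$, the convergence is uniform near $z_0$ as well, if $z_0\in B_1$. Now \eqref{A} contradicts the choice of $u_n$.
\end{proof}

Let $K<K_1$ be large constants. A \emph{run at $z$} is a piece of trajectory that begins when it hits $\overline B_{Kr}(z)$ and ends when it next leaves $B_{K_1r}(z)$. Put $g=N-2.1$.

\begin{lem}\label{l:runs}
For suitable $K,K_1$ and small $\delta$ the following holds. Let $(0,R)$ be $r$-clean, $r\ge1$, and $y,z\in B_{3R}$. Then the $\bP_y$-expected number of runs at $z$ that begin before $\tau_{B_{3R}}$ is at most $C(1+|y-z|/r)^{-g}$. This remains true if $\beta$ is changed in $B_{Kr}(z)$.
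\end{lem}

\begin{proof}
Let $K\ge6A^2$. From a point $y\in B_{3R}$ with $|y-z|\ge2Kr$, make a step of the largest scale $s\le A|y-z|/K$. Then $r\le s\le R/A$. For $\psi=|\cdot-z|^{-g}$ we have $\Delta\psi=-0.1g|\cdot-z|^{-g-2}$. So (R1) gives
$$
\bE_y\psi(y+Z)-\psi(y)\le s^2|y-z|^{-g-2}\bigl(-c+CA/K+C\delta K\bigr)\le0,
$$
if first $K$ is large and then $\delta$ is small. None of these steps meets $\overline B_{Kr}(z)$. Hence the probability of hitting this ball before $\tau_{B_{3R}}$ is at most $(2Kr/|y-z|)^g$. Choose $K_1$ with $(2K/K_1)^g\le1/2$. Then each run is followed by another one with probability at most $1/2$. All these probabilities depend only on $\beta$ outside $B_{Kr}(z)$.
\end{proof}

We take $K\ge\sqrt N+1$, and also so large that $2/K$ is below the constant in \eqref{steer}. The next lemma compares two fields $\beta,\beta'$; primes refer to $\beta'$.

\begin{lem}\label{l:sens}
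Let $1\le r\le R/K_1$, let $(0,R)$ be $r$-clean for $\beta$, and let $y\in B_R$.

\smallskip\noindent
(i) If $\beta'=\beta$ outside one ball of radius $r$, then $|m_R-m_R'|+|q_R-q_R'|\le C(r/R)^{0.9}$ at $y$.

\smallskip\noindent
(ii) There are numbers $c_z$, $z\in r\Z^N$, independent of the fields, with $\sum c_z^2\le C(r/R)^{0.6}$ and the following property. If $(0,R)$ is $r$-clean also for $\beta'$, and $\beta'=\beta$ outside $\bigcup_{z\in\mathcal Z}B_{Kr}(z)$, then $|m_R-m_R'|+|q_R-q_R'|\le\sum_{z\in\mathcal Z}c_z$ at $y$.

\smallskip\noindent
(iii) Suppose in addition that, for both fields, the mean exit times from the balls $B_{K_1r}(z)$, $z\in r\Z^N\cap B_{3R}$, are at most $\Theta$. Then $t_R\le C\Theta R^{0.1}$ and $|t_R-t_R'|\le C\Theta R^{0.1}\sum_{z\in\mathcal Z}c_z$ at $y$.
\end{lem}

\begin{proof}
Fix $\sr$ and put $U=B_\sr(y)$. Let $Lv=0$ in $U$, with boundary values a component of $Z/R$ or of $Z\otimes Z/R^2$. If $z$ is at distance $d$ from $\partial U$, iteration of (R2) gives
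\begin{equation}\label{oscv}
\osc_{B_{K_1r}(z)\cap U}v\le C\min\{1,(r/d)^{0.9}\}.
\end{equation}
The average of the right-hand side over $\sr$ is at most $C(r/R)^{0.9}$.

Follow the $\beta'$-diffusion until $\tau_U$. Whenever it hits one of the balls $\overline B_{Kr}(z)$ where the fields differ, wait until it leaves $B_{K_1r}(z)\cap U$. Outside these waiting periods $v(X_t)$ is a martingale. During such a period it changes by at most \eqref{oscv}. The number of periods at $z$ is at most the number of runs at $z$. Lemma~\ref{l:runs} now gives (i). It also gives (ii), with
$$
c_z=C(r/R)^{0.9}(1+|y-z|/r)^{-g}\quad\text{for }|y-z|\le R+Kr,
$$
and $c_z=0$ otherwise. As $N-2g\le1.2$, we get $\sum c_z^2\le C(r/R)^{1.8-1.2}$.

For (iii), observe that the runs at the points of $r\Z^N$ cover the whole trajectory. Summing the bound of Lemma~\ref{l:runs}, we see that the mean exit time from a ball of radius $s\ge r$ in $B_{2R}$ is at most $C\Theta s^{2.1}$. Put $v=R^{-2}\bE_\cdot\tau_U$. Then $v\le C\Theta R^{0.1}$. In a ball $B_s(z)\subset U$, the function $v$ differs from a solution of $Lu=0$ by at most $C\Theta R^{0.1}(s/R)^{2.1}$. Iterating (R2) with this error, we obtain \eqref{oscv} with an extra factor $\Theta R^{0.1}$. Now argue as before with the martingale $v(X_t)+t/R^2$. The mean length of a waiting period is at most $\Theta$, which is absorbed by the same bound.
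\end{proof}

We shall also use that $m_R$ and $q_R$ are Lipschitz in $y$ with constant $C$, and $t_R$ with constant $C(1+\sup v)$, where $v$ is as in the last paragraph. Indeed, the functions $v$ are Lipschitz up to the boundary with these constants, and two of them are compared by the maximum principle on the intersection of their balls.

From now on $\beta=b(x,\cdot,\omega)$ for some fixed $x$. Let $\Lambda=N^{-1}\Z^N$. The last bound of this section controls traps.

\begin{lem}\label{l:trap}
Let $R\ge2$. Suppose that cells of every scale $s\le R/A$ are bad with probability at most $\exp(-(\log s)^{10})$. Then there is a random variable $\Gamma=\Gamma(z,R)\ge1$, depending only on $\omega$ in $B_R(z)$, such that:

\smallskip\noindent
(i) the mean exit time from $B_{R+3}(z)$ is at most $\Gamma$, for every starting point;

\smallskip\noindent
(ii) from every point of $\overline B_{R+1}(z)$, any given unit ball in $B_{R+2}(z)$ is reached before leaving $B_{R+3}(z)$ with probability at least $1/\Gamma$;

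\smallskip\noindent
(iii) $\PP(\Gamma>tR^{C_1})\le C\exp(-c(\log tR)^{3/2})$ for $t\ge1$, with a constant $C_1$.
\end{lem}

\begin{proof}
Call a ball $B_w(a)$, $w\ge K$, \emph{passable} if (R1) holds throughout $B_{6w}(a)$ at the largest scale $s\le w/K$. This event depends on $\omega$ in $B_{8w}(a)$. It fails with probability at most $C\exp(-(\log(w/C))^{10})$. Suppose that $B_w(a)$ is passable and $|a'-a|\le2w$. Using \eqref{steer} a bounded number of times, with $e$ pointing towards $a'$, we move from any point of $B_w(a)$ into $B_{w/2}(a')$, inside $B_{6w}(a)$, with probability at least $c$.

For $y,y'\in\Lambda$ with $d=|y-y'|\le2R$, let $\Sigma(y,y')$ be the $3$-neighbourhood of the ball with diameter $[y,y']$. Consider the event that the diffusion reaches $B_1(y')$ inside $\Sigma(y,y')$, without returning to $B_1(y)$ after it has left $B_2(y)$. Let $\pi(y,y')$ be the infimum of its probability over starting points in $B_1(y)$. We claim that for all large $\zeta$
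\begin{equation}\label{pi}
\PP\bigl(-\log\pi(y,y')>C\log(2+d)+C\zeta^{2/3}\bigr)\le2e^{-\zeta}.
\end{equation}

Let $n=C\sqrt\zeta$. As $N\ge3$, there are $\lceil2\zeta\rceil$ points of the hyperplane bisecting $[y,y']$ that lie within $d/8$ of the midpoint and are at mutual distance at least $d/n$. Join each of them to $y$ and $y'$ by segments. For a point on such a broken line, let $t$ be its distance from the nearer of $y,y'$, measured along $[y,y']$. Put $t'=100Kn\zeta^{0.1}$ and $t''=\exp(\zeta^{1/9})$. If $d\le4t'$, then \eqref{pi} follows by moving along a tube.

Otherwise cover the part $t\ge t'$ of each line by a chain of balls, each centred at most two radii from its neighbours, with neighbouring radii differing by a factor at most $2$. For $t\le t''$ use the radius $t/(100n)$, and call these balls early. After that, double the radius from ball to ball until it reaches $t/100$, and keep this proportion. Each chain has at most $C\zeta^{2/3}+C\log d$ balls.

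The early parts of different chains are independent. Their radii are at least $\zeta^{0.1}$, so each early part is entirely passable with probability at least $1/2$. Hence one of them is passable with probability at least $1-e^{-\zeta}$. The other balls have radii at least $\exp(\frac12\zeta^{1/9})$, and each chain has a bounded number of them in each dyadic range of radii. So all of them are passable with probability at least $1-C\zeta\exp(-c\zeta^{10/9})\ge1-e^{-\zeta}$. Follow a passable chain, and use tubes for the two end pieces, which have length $O(\zeta^{0.6})$. This proves \eqref{pi}.

Let $\Gamma_0\ge1$ be the maximum of $1/\pi(y,y')$ over the pairs with $\Sigma(y,y')\subset B_{R-1}(z)$, and set $\Gamma=CR^N\Gamma_0^2$. Then (iii) follows from \eqref{pi}. For (ii), pass through a lattice point next to $z$; the layer near the sphere costs only a constant factor. For (i), go from $y$ radially outwards. This shows that the mean time spent in $B_1(y)$ is at most $C\Gamma_0$. It remains to sum over $y\in\Lambda$.
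\end{proof}

\section{Operators in the stationary setting}\label{s:stat}

By stationarity, $\overline F_s=(\overline m_s,\overline q_s,\overline t_s)=\EE F_s(y)$ does not depend on $y$. Set $\gamma=1/200$. Fix $\delta$ as required above. Then fix $\vartheta\le1/K_1$ as in Lemma~\ref{l:osc} and so small that the bound in Lemma~\ref{l:sens}(i), with $r=\vartheta R$, is at most $\delta/2$.

\begin{prop}\label{p:multi}
Let $s_0\le\ell$ be scales, with $s_0$ sufficiently large. Suppose that $|\beta|\le s_0^{-1-2\gamma}$, and that $|\overline m_s|\le s^{-3\gamma}$ for $s_0\le s<\ell$. Then for all scales $s\le\ell$, with constants independent of $s_0$ and $\ell$:

\smallskip\noindent
(a) a cell of scale $s$ is bad with probability at most $\exp(-(\log s)^{10})$;

\smallskip\noindent
(b) $\PP\bigl(\sup_{B_s}|F_s-\overline F_s|>s^{-0.1}\bigr)\le C\exp(-c(\log s)^{3/2})$;

\smallskip\noindent
(c) if $s>s_0$, then
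$$
|\overline m_s-A\overline m_{s/A}|\le Cs^{-4\gamma},\qquad
|\overline q_s-\overline q_{s/A}|+|\overline t_s-\overline t_{s/A}|\le Cs^{-3\gamma}.
$$
In particular $|\overline m_s|+|\overline q_s-q_0I|+|\overline t_s-t_0|\le Cs_0^{-2\gamma}$.
\end{prop}

\begin{proof}
For $s\le s_0$ all cells are good, by \eqref{A} and \eqref{small}. Assume that (a)--(c) hold at the scales below $R\le\ell$. We prove (b), (c) and (a) at the scale $R$, in this order.

We use the following form of the bounded differences inequality \cite{McD}. In a product space, give the coordinates weights $c_z$. If two events are at weighted Hamming distance at least $t$, then the product of their probabilities is at most $\exp(-t^2/\sum c_z^2)$. Let $f$ be $1$-Lipschitz for this distance on an event $\mathcal G$ with $\PP(\mathcal G)\ge1/2$, and let $f^*$ be its median conditioned on $\mathcal G$. It follows that
\begin{equation}\label{conc}
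\begin{gathered}
\PP\bigl(\mathcal G\cap\{|f-f^*|>t\}\bigr)\le8\exp\Bigl(-t^2\big/\sum c_z^2\Bigr),\\
|\EE f-f^*|\le C\Bigl(\sum c_z^2\Bigr)^{1/2}+\EE\bigl[|f-f^*|;\mathcal G^c\bigr].
\end{gathered}
\end{equation}
Our coordinates are the restrictions of $\omega$ to the cubes of side $r$ centred at $z\in r\Z^N$. Changing one of them changes $\beta$ only in $B_{Kr}(z)$.

\medskip\noindent
{\bf Proof of (b).} We may assume that $R$ is large. Let $r=R^a$ with a constant $a\le0.01$ such that $aC_1\le0.004$, and let $\Theta=R^{0.01}$. Let $\mathcal G$ be the event that $(0,R)$ is $r$-clean and the exit time condition of Lemma~\ref{l:sens}(iii) holds. By (a) at smaller scales and Lemma~\ref{l:trap}, $\PP(\mathcal G^c)\le C\exp(-c(\log R)^{3/2})$ and $\EE t_R^2\le CR^C$. By Lemma~\ref{l:sens}, the components of $F_R(y)$ are Lipschitz on $\mathcal G$, with weights whose $\ell^2$ norm is at most $CR^{0.11}(r/R)^{0.3}\le CR^{-0.18}$. Apply \eqref{conc} on a net of points $y$ of polynomial cardinality. The Lipschitz continuity of $F_R$ in $y$ gives (b).

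\medskip\noindent
{\bf Proof of (c).} Let $R>s_0$, and let $r$ be the largest scale not exceeding $R^{1-4\gamma}$. Let $\mathcal G$ be the event that $|F_r-\overline F_r|\le r^{-0.1}$ in $B_{2R}$. Its complement contributes less than any power of $1/R$ to the expectations below. Note that $(R/r)r^{-0.1}\le CR^{-4\gamma}$.

Let $S$ be $R$ or $R/A$. Consider an $S$-step from $0$, with radius $\sr$ and duration $T$. Along the same trajectory make successive $r$-steps, with end points $Y_k$ and end times $T_k$, where $Y_0=0$ and $T_0=0$. Let $n$ be the first $k$ with $T_k\ge T$. Then $|Y_n-Z|\le2r$. Put
$$
n_S=(r/S)^2\,\EE[\mathbf 1_{\mathcal G}\bE_0n],\qquad \nu=(R/r)|\overline m_r|+R^{-4\gamma}.
$$
Optional stopping for $Y_k$ and $Y_k\otimes Y_k$ gives
\begin{align}
\overline m_S&=n_S\bigl((S/r)\overline m_r+O(R^{-4\gamma})\bigr)+O(R^{-4\gamma}),\label{m}\\
\overline q_S&=n_S\bigl(\overline q_r+O(\nu)\bigr)+O(R^{-4\gamma}).\label{q}
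\end{align}
The trace of \eqref{q} shows that $n_S\ge c/(1+\nu)$. Insert this in \eqref{m} with $S=R/A$, and use the hypothesis on $\overline m_{R/A}$. We get $\nu\le CR^{-3\gamma}$. The trace of \eqref{q} now yields $n_S=1+O(R^{-3\gamma})$. Therefore
$$
\overline m_S=(S/r)\overline m_r+O(R^{-4\gamma}),\qquad \overline q_S=\overline q_r+O(R^{-3\gamma}).
$$
Let $n'$ be the first $k$ with $|Y_k|>\sr-r$. The trace of \eqref{q} holds also with $n'$ in place of $n$, so $n'$ has the same asymptotics. Since $T_{n'}\le T\le T_n$ and $\overline t_r\le2t_0$, we obtain $\overline t_S=\overline t_r+O(R^{-3\gamma})$. Comparing $S=R$ with $S=R/A$ proves the two inequalities in (c). The last assertion of (c) follows by summation from \eqref{small}.

\medskip\noindent
{\bf Proof of (a).} Let $R>s_0$. For a scale $S\in[\vartheta R/4,R]$, let $\mathcal V(z,S)$ be the event that $(z,S)$ is $S^{0.98}$-clean and (R1) holds in $B_S(z)$ with $\delta/2$ in place of $\delta$. By (c), the means satisfy (R1) with $\delta/4$. So Lemma~\ref{l:sens}(ii), inequality \eqref{conc} and a net give
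\begin{equation}\label{V}
\PP\bigl((z,S)\text{ is $S^{0.98}$-clean, but $\mathcal V(z,S)$ fails}\bigr)\le\exp(-R^c).
\end{equation}
If $\mathcal V(z,S)$ occurs, the cell $(z,S)$ is good. It stays good after an arbitrary change of the drift in one ball of radius $\vartheta S$. This follows from Lemma~\ref{l:sens}(i) for (R1), and from Lemma~\ref{l:osc} for (R2).

Let $\mathcal F$ consist of the cell $(0,R)$ and of the cells $(z,s)$ with
$$
R^{0.96}\le s<R,\qquad z\in(s/\sqrt N)\Z^N,\qquad |z|\le10(R-s).
$$
A cell of $\mathcal F$ of scale $S\ge\vartheta R/4$ is $S^{0.98}$-clean if all cells of $\mathcal F$ of smaller scale are good. The probabilities of being bad, summed over the cells of $\mathcal F$ of scale less than $R$, add up to at most
$$
\Pi=R^N\exp\bigl(-0.66(\log R)^{10}\bigr).
$$

Suppose that $(0,R)$ is bad, and take a bad cell $(z,S)\in\mathcal F$ of least scale. The case $S\ge\vartheta R/4$ has probability at most $R^N\exp(-R^c)$, by \eqref{V}. If $S<\vartheta R/4$, resample $\omega$ in $B_{3S}(z)$. For each fixed cell $(z,S)$, the new configuration is independent of the event that this cell is bad. Its drift differs from the old one only in a ball of radius $\vartheta R$. So it does not belong to $\mathcal V(0,R)$, because otherwise $(0,R)$ would be good. Summing over $(z,S)$, we obtain
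$$
\PP\bigl((0,R)\text{ is bad}\bigr)\le R^Ne^{-R^c}+\Pi\bigl(\Pi+e^{-R^c}\bigr)\le\exp(-(\log R)^{10}),
$$
provided $s_0$ is large.
\end{proof}

\section{The effective drift near its zeros}\label{s:eff}

Let $s_0$ be the largest scale with $s_0^2\kappa\le1$, where we may assume $\kappa>0$. It is large when $\kappa_0$ is small. We now display the dependence of $\overline F_s$ on the frozen variable $x$, and put
$$
v_s(x)=\overline m_s(x)/(t_0s).
$$
We work near one zero $\xi^0$ of $b_0$ and drop the index $j$.

\begin{prop}\label{p:eff}
There are a constant $c_1>0$, a point $\xi$, matrices $\hat\sB,q_\infty$ and a number $t_\infty$ such that
$$
|\xi-\xi^0|\le Cs_0^{-1-4\gamma},\qquad |\hat\sB-\sB^0|+|q_\infty-q_0I|+|t_\infty-t_0|\le Cs_0^{-\gamma},
$$
and the following holds. If $s\ge s_0$ and $|x-\xi|\le c_1s^{-1-3\gamma}$, then Proposition~\ref{p:multi} applies to $b(x,\cdot)$ with $\ell=s$, and
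\begin{equation}\label{lin}
|v_s(x)-\hat\sB(x-\xi)|\le Cs^{-1-4\gamma}.
\end{equation}
Moreover, $\overline q_s(x)\to q_\infty$ and $\overline t_s(x)\to t_\infty$ as $s\to\infty$, uniformly over such $x$.
\end{prop}

\begin{proof}
At a fixed scale, $T$ has exponential tails with non-random constants. So Girsanov's formula shows that $\overline F_s$ is $C^2$ in $x$. Write $dX=b\,dt+\sqrt2\,d\mathsf W$. The second derivatives of the Girsanov density are $M_iM_k-\langle M_i,M_k\rangle+M_{ik}$, where $M_i$ and $M_{ik}$ are the integrals of $\partial_{x_i}b/\sqrt2$ and $\partial_{x_i}\partial_{x_k}b/\sqrt2$ against $d\mathsf W$ over $[0,T]$. Their $L^1$ norm is at most $C(1+\bE T)$. As $|Z|\le s$, this gives
\begin{equation}\label{C2}
|D^2v_s(x)|\le Cs\bigl(1+\overline t_s(x)\bigr).
\end{equation}

We construct by induction points $\xi^s$ and matrices $\sB^s$ close to $\sB^0$, such that the balls $U_s=\{|x-\xi^s|\le2c_1s^{-1-3\gamma}\}$ are nested and
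\begin{equation}\label{ind}
|v_s(x)-\sB^s(x-\xi^s)|\le Cs^{-1-4\gamma}\quad\text{in }U_s .
\end{equation}
If $c_1$ is small and $s_0$ is large, \eqref{ind} implies $|\overline m_s|\le s^{-3\gamma}$ in $U_s$.

Start with $\xi^{s_0}=\xi^0$ and $\sB^{s_0}=\sB^0$. In $U_{s_0}$ we have $|b|\le Cs_0^{-1-3\gamma}\le s_0^{-1-2\gamma}$. Since $\bE Z=\bE\int_0^Tb\,dt$, estimate \eqref{small} gives $v_{s_0}=b_0(x)(1+O(s_0^{-3\gamma}))+O(\kappa)$. This proves \eqref{ind} for $s=s_0$.

Suppose that the construction has reached $s$. Then Proposition~\ref{p:multi} applies with $\ell=As$ at each point of $U_s$. There $\overline t_{As}\le2t_0$ and $|v_{As}-v_s|\le Cs^{-1-4\gamma}$. By \eqref{C2}, the function $v_{As}$ differs in $U_s$ from its affine Taylor polynomial at $\xi^s$ by at most $Cs^{-1-6\gamma}$. This polynomial therefore differs from $\sB^s(x-\xi^s)$ by at most $Cs^{-1-4\gamma}$ in $U_s$. So it has the form $\sB^{As}(x-\xi^{As})$, with
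$$
|\sB^{As}-\sB^s|\le Cs^{-\gamma},\qquad |\xi^{As}-\xi^s|\le Cs^{-1-4\gamma}.
$$
Hence $U_{As}\subset U_s$, and \eqref{ind} holds at the scale $As$. The constant in \eqref{ind} comes from the Taylor remainder alone, so it does not grow with the induction.

Let $\xi=\lim\xi^s$ and $\hat\sB=\lim\sB^s$. Then \eqref{lin} follows from \eqref{ind}. Let $q_\infty,t_\infty$ be the limits of $\overline q_s(\xi),\overline t_s(\xi)$, which exist by Proposition~\ref{p:multi}(c). For the last assertion, use (c) to descend from $s$ to a fixed large scale, and then use continuity in $x$ at that scale.
\end{proof}

The objects in Theorem~\ref{main} are the points $\xi_j$ just constructed and the matrices
\begin{equation}\label{QB}
\sQ_j=q_\infty/(2t_\infty),\qquad \sB_j=(t_0/t_\infty)\hat\sB .
\end{equation}
They have the stated limits as $\kappa\to0$, and $\sB_jz\cdot\sH_jz\ge c|z|^2$. We write
$$
\mathcal A_jw=\tr(\sQ_jD^2w)+\sB_jz\cdot\nabla w,\qquad\sigma_j=\sigma(\sB_j).
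$$

Next we move the critical points of $V$ to the points $\xi_j$. Let $\chi_j$ be fixed cut-off functions equal to $1$ near $\xi_j^0$, and put $\tilde V(x)=V(x-\sum\chi_j(x)(\xi_j-\xi_j^0))$. Set
$$
\rho(x)=\min_j|x-\xi_j|,\qquad r_0=c_1s_0^{-1-3\gamma}.
$$
Then $|\nabla\tilde V|\le C\rho$, and $\nabla\tilde V=\sH_j(x-\xi_j)+O(\rho^2)$ near $\xi_j$. Both $\kappa$ and $|\xi_j-\xi_j^0|$ are $o(r_0)$ as $s_0\to\infty$. So \eqref{lyap} gives
\begin{equation}\label{far}
b(x,y,\omega)\cdot\nabla\tilde V(x)\ge c\rho(x)^2\qquad\text{if }\rho(x)\ge r_0/2 .
\end{equation}
For $0<\rho(x)\le r_0$, let $s=s(x)$ be the largest scale with $\rho\le c_1s^{-1-3\gamma}$. Then $s\ge s_0$, and $s\rho$ is comparable with $s^{-3\gamma}$. By \eqref{lin}, for the operator frozen at $x$,
\begin{equation}\label{near}
\bE_yZ\cdot\nabla\tilde V(x)\ge cs^2\rho^2,\quad|\bE_yZ|\le Cs^2\rho,\quad \bE_yT\le Cs^2
\qquad\text{if }|F_s(y)-\overline F_s|\le s^{-0.1}.
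\end{equation}

From now on $\mu>0$ is a small constant. It is chosen in terms of the constants above, which do not depend on $s_0$. The lower bound on $s_0$ is chosen after $\mu$.

\section{Green function bounds away from the zeros}\label{s:green}

When $\rho(x)$ is of order one, the scale $s(x)$ does not grow as $\ve\to0$. The domain then contains many cells where \eqref{near} fails. They are handled by the following result.

\begin{prop}\label{p:ball}
Let $0<\rho=\rho(x)\le r_0$ and $k=8N+4$. For the operator frozen at $x$ and for all $R\ge3$,
\begin{gather}
\EE\sup_{y\in B_1}\bE_y\exp\bigl(-4\mu\nabla\tilde V(x)\cdot X_{\tau_{B_R}}\bigr)\le C\rho^{-2}e^{-c\rho R},\label{K1}\\
\Bigl(\EE\bigl(\sup_y\bE_y\tau_{B_R}\bigr)^k\Bigr)^{1/k}\le C\rho^{-2}R^N.\label{K2}
\end{gather}
\end{prop}

Let $s=s(x)$. For $\nu>0$ put $Gf(y)=\bE_y\int_0^\infty e^{-\nu t}f(X_t)\,dt$. We first show that $Gf$ depends only mildly on the medium in one ball.

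\begin{lem}\label{l:comp}
Let $f$ be positive and bounded, with $|\nabla\log f|\le2$, and let $\Gamma=\Gamma(z,4s)$. If $\nu$ is small enough, depending only on $s$, there is a function $G^*f$, depending only on $\omega$ outside $B_{4s}(z)$, such that
$$
(C\Gamma^2)^{-1}G^*f\le Gf\le C\Gamma^2G^*f\quad\text{in }\R^N .
$$
\end{lem}

\begin{proof}
Let $D=\overline B_{4s+1}(z)$ and $D^+=B_{4s+3}(z)$. Let $\tilde Gf$ be defined as $Gf$, but for the diffusion killed on hitting $D$. It depends only on $\omega$ outside $B_{4s}(z)$, and so does
$$
a_f^*=\sup_{D^+}f+\sup_{\partial D^+}\tilde Gf .
$$
A cycle from $y\in D$ consists in leaving $D^+$ and then returning to $D$; it may last forever. Let $a_f(y)$ be the expectation of the integral of $e^{-\nu t}f(X_t)$ over one cycle. Lemma~\ref{l:trap}(i) gives $a_f\le\Gamma a_f^*$.

Conversely, by Lemma~\ref{l:trap}(ii), with probability at least $c/\Gamma$ the diffusion visits the vicinity of a maximum point of $f$ in $\overline{D^+}$. With probability at least $c/\Gamma$ it leaves $D^+$ within distance $1$ of a maximum point $y'$ of $\tilde Gf$ on $\partial D^+$. For small $\nu$ the discount changes these bounds by a factor of at most $2$. The Harnack inequality gives $\tilde Gf(y')\le C\inf_{B_1(y')}\tilde Gf+Cf(y')$. Hence $a_f\ge ca_f^*/\Gamma$.

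On $D$ we have $Gf=a_f+\mathsf K\,Gf$, where $\mathsf K$ is the discounted kernel of one cycle. The constant function $f=\nu$ gives $1=a_\nu+\mathsf K1$. So $Gf$ lies between $\inf(a_f/a_\nu)$ and $\sup(a_f/a_\nu)$ on $D$. It suffices to set $G^*f=a_f^*/a_\nu^*$ on $D$, and $G^*f=\tilde Gf+(a_f^*/a_\nu^*)\bE_\cdot e^{-\nu\tau}$ outside $D$, where $\tau$ is the hitting time of $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ball}]
Let $p_0=4\mu\nabla\tilde V(x)$, and let $|p-p_0|\le c\mu\rho$ with a small $c$. For $a>0$ put
$$
\phi(y)=(1+e^{p\cdot y+a})^{-1},\qquad w=\phi(1-\phi).
$$
Then $\nabla\phi=-pw$, $|D^2\phi|\le|p|^2w$ and $|\nabla\log w|\le|p|\le1/s$. Call $y$ typical if $|F_s(y)-\overline F_s|\le s^{-0.1}$. By \eqref{near}, for small $\mu$,
\begin{equation}\label{phi}
\phi(y)-\bE_y\phi(y+Z)\ge
\begin{cases}c\mu s^2\rho^2w(y)&\text{if $y$ is typical,}\\ -Cw(y)&\text{otherwise.}\end{cases}
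\end{equation}
Let $\chi(y)=0$ for typical $y$, and $\chi(y)=1+\bE_yT$ otherwise.

Put $f_0(y)=e^{-|y|}$, and introduce the weight $\mathsf Y=(Gf_0(0))^i$ with an integer $0\le i<k$. Let $Y_n,T_n$ be the positions and times of successive $s$-steps from $0$. Define
\begin{gather*}
J=\EE[\mathsf Y\,Gw(0)],\qquad
J_1=\EE\Bigl[\mathsf Y\,\bE_0\sum_ne^{-\nu T_n}(w\mathbf 1_{\{\chi=0\}})(Y_n)\Bigr],\\
J_2=\EE\Bigl[\mathsf Y\,\bE_0\sum_ne^{-\nu T_n}(w\chi)(Y_n)\Bigr].
\end{gather*}
These are finite, as $\nu>0$. Splitting the trajectory into steps gives $J\le Cs^2J_1+CJ_2$. Telescoping $e^{-\nu T_n}\phi(Y_n)$ and using \eqref{phi} gives $c\mu s^2\rho^2J_1\le\phi(0)\EE\mathsf Y+CJ_2$. Therefore
\begin{equation}\label{J}
J\le C\rho^{-2}\bigl(e^{-a}\,\EE\mathsf Y+J_2\bigr).
\end{equation}

We show that $J_2$ is negligible. For $z\in(s/\sqrt N)\Z^N$ put
$$
\chi_z=\sup_{B_s(z)}\chi,\qquad w_z=w\,e^{-{\rm dist}(\cdot,B_s(z))}.
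$$
Then $\sum w_z\le Cw$. Each step spends a mean time at least $c$ within distance $1/2$ of its starting point. Hence $J_2\le C\sum_z\EE[\mathsf Y\,Gw_z(0)\chi_z]$.

The variables $\chi_z$ and $\Gamma=\Gamma(z,4s)$ depend only on $\omega$ in $B_{4s}(z)$. Apply Lemma~\ref{l:comp} to $f_0$ and to $w_z$. By independence,
$$
\EE[\mathsf Y\,Gw_z(0)\chi_z]\le\frac{\EE[(C\Gamma^2)^k\chi_z]}{\EE[(C\Gamma^2)^{-k}]}\;\EE[\mathsf Y\,Gw_z(0)].
$$
We have $\chi_z\le1+\Gamma$, and $\chi_z=0$ outside an event estimated in Proposition~\ref{p:multi}(b). By Lemma~\ref{l:trap}(iii), all moments of $\Gamma$ are bounded by powers of $s$. So the fraction is at most $s^{-4}$ when $s_0$ is large. Thus $J_2\le Cs^{-4}J$. Since $\rho^{-2}\le Cs^3$, the term $J_2$ in \eqref{J} can be absorbed.

Multiply by $e^a$ and let $a\to\infty$. Then $e^aw$ increases to $e_p(y)=e^{-p\cdot y}$, and we obtain
\begin{equation}\label{kal}
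\EE\bigl[(Gf_0(0))^i\,Ge_p(0)\bigr]\le C\rho^{-2}\,\EE(Gf_0(0))^i,\qquad0\le i<k .
\end{equation}
As $f_0\le e_p$, induction gives $\EE(Gf_0(0))^k\le(C\rho^{-2})^k$. Let $\nu\to0$. By the strong Markov property and the Harnack inequality, the mean total time spent in $B_1$, from any starting point, is at most $C\,Gf_0(0)$. Summing over translates of $B_1$ gives \eqref{K2}.

Finally, use \eqref{kal} with $i=0$, $\nu\to0$, and the $2N$ vectors $p$ obtained from $p_0$ by changing one coordinate by $\pm c\mu\rho$. This gives
$$
\EE\,\bE_0\int_0^\infty\exp\bigl(-p_0\cdot X_t+c\rho|X_t|\bigr)\,dt\le C\rho^{-2}.
$$
After $\tau_{B_R}$, the diffusion spends a mean time at least $c$ within distance $1$ of the exit point. This yields \eqref{K1} for $y=0$, and the Harnack inequality extends it to $y\in B_1$.
\end{proof}

\section{Lower bound for eigenvalues via blow up analysis}\label{s:lower}

In the variable $y=x/\ve$ the operator \eqref{op} is $L_\ve=\Delta+b(\ve y,y,\omega)\cdot\nabla$. We denote its expectations by $\bE^\ve$, and keep $\bE$ for frozen operators. Functions of $x$ are identified with functions of $y$. If $\tau$ is the exit time from a ball compactly contained in $\ve^{-1}\Omega$, then
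\begin{equation}\label{FK}
u_\ve(y)=\bE_y^\ve\bigl[e^{-\lambda_\ve\tau}u_\ve(X_\tau)\bigr].
\end{equation}

We pass from frozen operators to $L_\ve$ as follows. Suppose that in a ball the two drifts differ by at most $\epsilon$, and that the frozen mean exit time is at most $\Theta$ from every point. By Khasminskii's lemma, $\bE e^{\alpha\tau}\le1+2\alpha\Theta$ for $0\le\alpha\le1/(2\Theta)$. If $\epsilon^2\Theta$ is small, the Girsanov density $\mathcal D$ at the exit time therefore satisfies $\bE\mathcal D^2\le(\bE e^{C\epsilon^2\tau})^{1/2}\le1+C\epsilon^2\Theta$. So for every functional $\mathcal Y$ of the stopped trajectory,
\begin{equation}\label{gir}
|\bE^\ve\mathcal Y-\bE\mathcal Y|\le C\epsilon\sqrt\Theta\,(\bE\mathcal Y^2)^{1/2}.
\end{equation}

Let $2^{-n-1}<\ve\le2^{-n}$, $\eta=1/(16N)$ and $R_n=2^{2\eta n}$. We freeze $x$ at points $x'$ which either lie on the grid $2^{-n}\Z^N$ or equal some $\xi_j$. Almost surely, for all large $n$, the following two statements hold for $|y|,|y'|\le C2^n$.

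\smallskip\noindent
(E1) If $2^{\eta n/2}\le s\le2^n$ and $\rho(x')\le c_1s^{-1-3\gamma}$, then $(y,s)$ is regular and $|F_s(y)-\overline F_s(x')|\le s^{-0.1}$.

\smallskip\noindent
(E2) If $2^{-\eta n-2}\le\rho(x')\le r_0$, $y'\in\Lambda$ and $\tau=\tau_{B_{R_n}(y')}$, then $\bE_y\tau\le2^{n/2}$ for all $y$, and
$$
\bE_y\exp\bigl(-4\mu\nabla\tilde V(x')\cdot(X_\tau-y')\bigr)\le2^{-n}\quad\text{for }y\in B_1(y').
$$
Indeed, there are $O(2^{2Nn})$ pairs consisting of a frozen point and a lattice point. For each pair, the failure probabilities in (E1) and in the second part of (E2) decay faster than any power of $2^{-n}$, by Propositions~\ref{p:multi} and~\ref{p:ball}. For the first part of (E2), Chebyshev's inequality and \eqref{K2} give $C2^{-kn/4}=C2^{-(2N+1)n}$. The Borel--Cantelli lemma applies.

We fix an $\omega$ for which (E1) and (E2) hold. The rest of the proof is deterministic. In the situation of (E1), the mean exit time from a ball of radius $s$ is at most $Cs^2$, from any starting point. This is because, by \eqref{steer}, the mean number of $s$-steps needed to leave the ball is bounded.

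Near $\xi_j$ we use the variable $z=(x-\xi_j)/\sqrt\ve$.

\begin{lem}\label{l:exp}
Let $s$ be a scale such that $s^{-1-7\gamma/2}$ is comparable with $\sqrt\ve$. Then for an $s$-step from the point with coordinate $z$,
$$
\bE^\ve\bigl[e^{-\ve\sigma T}\varphi(z+\sqrt\ve Z)\bigr]-\varphi(z)=\ve s^2t_\infty\bigl((\mathcal A_j-\sigma)\varphi(z)+o(1)\bigr),
$$
uniformly for bounded $z$, bounded $\sigma$, and $\varphi$ bounded in $C^3$.
\end{lem}

\begin{proof}
Note that $\ve s^2\to0$. Freeze at the grid point $x'$ nearest to $x$. Then (E1) applies. Since $s^{-1-4\gamma}=o(\sqrt\ve)$, Proposition~\ref{p:eff} gives
$$
\bE Z=s^2t_0\sqrt\ve(\hat\sB z+o(1)),\qquad \bE(Z\otimes Z)=s^2(q_\infty+o(1)),\qquad \bE T=s^2(t_\infty+o(1)).
$$
Taylor's formula and \eqref{QB} prove the assertion for the frozen operator. Now apply \eqref{gir} with $\epsilon=C\ve s$ and $\Theta=Cs^2$ to $\mathcal Y=e^{-\ve\sigma T}\varphi(z+\sqrt\ve Z)-\varphi(z)$. As $\bE\mathcal Y^2\to0$, the error is $o(\ve s^2)$.
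\end{proof}

\begin{lem}\label{l:blow}
Suppose that, along a sequence, $\lambda_\ve/\ve\to\sigma$ and some positive multiples $w_\ve(z)$ of $u_\ve(\xi_j+\sqrt\ve z)$ are locally bounded. Then a subsequence of $w_\ve$ converges locally uniformly to a solution of $\mathcal A_jw=\sigma w$ in $\R^N$.
\end{lem}

\begin{proof}
Let $|z|\le R$, and let $y$ be the corresponding point. For small $\alpha>0$, let $S$ be the largest scale not exceeding $\alpha/\sqrt\ve$. Freeze at $\xi_j$, so that $\epsilon\le C_R\sqrt\ve$ and $\Theta\le CS^2$ in $B_S(y)$. By \eqref{FK} and \eqref{gir}, the function $w_\ve$ differs in this ball from a bounded solution of the frozen homogeneous equation by at most $C_R\alpha$. By (E1) and (R2), for each fixed $i$ and small $\ve$ its oscillation in $B_{S/A^i}(y)$ is at most $C_R(\alpha+A^{-0.9i})$. So the $w_\ve$ are asymptotically equicontinuous, and a subsequence converges to some $w$.

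Suppose that a smooth $\varphi$ touches $w$ strictly from above at $z_0$. Then $\varphi+c_\ve$ touches $w_\ve$ from above at points $z_\ve\to z_0$, with $c_\ve\to0$. Formula \eqref{FK} and Lemma~\ref{l:exp} at $z_\ve$ give $(\mathcal A_j-\sigma)\varphi(z_0)\ge0$. Touching from below is treated in the same way. Thus $w$ is a viscosity solution, and hence a smooth solution.
\end{proof}

We now prove that
\begin{equation}\label{low}
\liminf_{\ve\to0}\lambda_\ve/\ve\ge\overline\sigma .
\end{equation}
Let $\sigma<\sigma_j$. By Lemma~\ref{l:OU}(i) in the Appendix, there is a ball in which the first Dirichlet eigenvalue of $\mathcal A_j$ exceeds $\sigma$. Let $\varphi_1>0$ be the eigenfunction. By the Hopf lemma, for small $\alpha>0$ the function $\varphi=\varphi_1+\alpha\varphi_1^2$ satisfies $(\mathcal A_j-\sigma)\varphi>0$ in the closed ball. Extend $\varphi$ smoothly to a slightly larger ball, with negative values in the added shell.

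Suppose that $\lambda_\ve\le\ve\sigma$ for arbitrarily small $\ve$. At a maximum point $z$ of $\varphi/u_\ve$, formula \eqref{FK} gives $\varphi(z)\ge\bE^\ve[e^{-\ve\sigma T}\varphi(z+\sqrt\ve Z)]$. This contradicts Lemma~\ref{l:exp}, and \eqref{low} follows.

\section{Upper bound for eigenvalues and selection of the ground state}\label{s:upper}

The function $\Phi=\exp(-\mu\tilde V(x)/\ve)$ need not be a supersolution pointwise. It is one after averaging over suitable balls.

\begin{lem}\label{l:super}
For each $M>0$ there is $R$ such that the following holds for small $\ve$. For every $x=\ve y\in\Omega$ with $\rho(x)\ge R\sqrt\ve$ there is a ball containing $y$ and compactly contained in $\ve^{-1}\Omega$, possibly of random radius, whose exit time satisfies
\begin{equation}\label{super}
\bE_y^\ve\bigl[e^{M\ve\tau}\Phi(X_\tau)\bigr]<\Phi(y).
\end{equation}
\end{lem}

\begin{proof}
Write $\rho=\rho(x)$, and let $x'$ be the grid point nearest to $x$.

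\medskip\noindent
{\bf Case $\rho\ge r_0/2$.} By \eqref{far}, near $y$ we have
$$
L_\ve\Phi/\Phi\le-c\mu\rho^2+C\mu^2\rho^2+C\ve<-2M\ve .
$$
Any sufficiently small ball centred at $y$ will do.

\medskip\noindent
{\bf Case $\ve^\eta\le\rho<r_0/2$.} Take the ball of (E2), with $y'\in\Lambda$ nearest to $y$. Since $\ve R_n^2\le1$,
$$
\mathcal Y:=e^{M\ve\tau}\Phi(X_\tau)/\Phi(y)\le Ce^{M\ve\tau}\exp\bigl(-\mu\nabla\tilde V(x')\cdot(X_\tau-y')\bigr).
$$
By (E2) and the Cauchy--Schwarz inequality, $\bE\mathcal Y^2\le C\ve^{1/2}$. Apply \eqref{gir} with $\epsilon=C\ve R_n$ and $\Theta=2^{n/2}$. This gives $\bE^\ve\mathcal Y\le C\ve^{1/4}<1$.

\medskip\noindent
{\bf Case $R\sqrt\ve\le\rho<\ve^\eta$.} Make a step of scale $s=s(x')$. Then (E1) applies, $s\rho\le1$, and $\ve s^2\to0$ uniformly in $x$. In $B_s(y)$ we have
$$
|\nabla\Phi|\le C\mu\rho\,\Phi(y),\qquad|D^2\Phi|\le C(\mu^2\rho^2+\ve)\Phi(y).
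$$
Put $\mathcal Y=e^{M\ve T}\Phi(y+Z)/\Phi(y)-1$. By \eqref{near} and Taylor's formula,
$$
\bE\mathcal Y\le s^2\bigl(-c\mu\rho^2+C\mu^2\rho^2+C(1+M)\ve\bigr),\qquad\bE\mathcal Y^2\le C .
$$
By \eqref{gir}, passing to $\bE^\ve$ costs at most $C\ve s^2$. As $\mu$ is small, $\bE^\ve\mathcal Y<0$ when $R$ is large.
\end{proof}

Let $0<\theta\le1$. Let $h$ be continuous and positive on $\overline\Omega$, and superharmonic for $\mathcal L_\ve$ in $\Omega$. Put $\Psi=h^{1-\theta}\Phi^\theta$. By \eqref{low}, $|\lambda_\ve|\le(1+|\overline\sigma|)\ve$ for small $\ve$. Use Lemma~\ref{l:super} with $M=(1+|\overline\sigma|)/\theta$. H\"older's inequality gives $\bE^\ve_y[e^{-\lambda_\ve\tau}\Psi(X_\tau)]<\Psi(y)$ whenever $\rho\ge R\sqrt\ve$. In view of \eqref{FK},
\begin{equation}\label{max}
u_\ve/\Psi\text{ attains its maximum in }\overline\Omega\text{ only at points with }\rho<R\sqrt\ve .
\end{equation}
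Here $R$, and how small $\ve$ must be, depend on $\theta$ but not on $h$.

\begin{lem}\label{l:max}
Suppose that, along a sequence, $\lambda_\ve/\ve\to\sigma$ and the maximum in \eqref{max} is attained near $\xi_j$. Suppose also that $h(\xi_j+\sqrt\ve z)/h(\xi_j)\to1$ locally uniformly. Then $\sigma=\sigma_j$, and along a subsequence $u_\ve(\xi_j+\sqrt\ve z)/u_\ve(\xi_j)\to e^{-\sG_jz\cdot z}$ locally uniformly.
\end{lem}

\begin{proof}
The ratio $\Psi(\xi_j+\sqrt\ve z)/\Psi(\xi_j)$ converges locally uniformly to $\exp(-\frac12\theta\mu\,\sH_jz\cdot z)$. Normalize $u_\ve$ so that it lies below this ratio and touches it. The touching points $z$ stay bounded. Lemma~\ref{l:blow} gives a nonzero limit $w$ with
$$
\mathcal A_jw=\sigma w,\qquad0\le w\le\exp(-\tfrac12\theta\mu\,\sH_jz\cdot z).
$$
By \eqref{low}, $\sigma\ge\sigma_j$. It remains to apply Lemma~\ref{l:OU}(ii).
\end{proof}

Take $h=1$ and $\theta=1$. Every sequence $\ve\to0$ has a subsequence to which Lemma~\ref{l:max} applies for some $j$. So every limit point of $\lambda_\ve/\ve$ is one of the numbers $\sigma_j$. Together with \eqref{low}, this proves \eqref{asym}. The index $j$ must be a maximizer. If the maximizer is unique, we obtain statement (i).

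It remains to prove (ii). Let $\overline\jmath$ be the maximizer, and normalize for the moment $u_\ve(\overline\xi)=1$. The function $u_\ve$ is superharmonic, because $\lambda_\ve<0$. By (i) it is bounded below on $B_{\sqrt\ve}(\overline\xi)$. Hence
\begin{equation}\label{below}
u_\ve\ge c\,h_\ve .
\end{equation}

For the opposite bound, fix $\theta\in(0,1)$ and put $\Psi_a=(h_\ve+a)^{1-\theta}\Phi^\theta$ for $a\ge0$. The function $h_\ve+a$ is superharmonic. The functions $\ve\log u_\ve$ and $\ve\log h_\ve$ are bounded on compact subsets of $\Omega$, and they vary by $O(\sqrt\ve)$ on each ball $B_{R\sqrt\ve}(\xi_j)$. This follows from the Harnack inequality at the scale $\ve$; for $h_\ve$ near $\overline\xi$, use $h_\ve\le1$ and a tube. Passing to a subsequence, we may assume that the limits
$$
E_j=\lim\ve\log(u_\ve/\Psi_0)(\xi_j),\qquad d_j=-\lim\ve\log h_\ve(\xi_j)
$$
exist. Apply \eqref{max} to $\Psi_a$ and let $a\to0$ with $\ve$ fixed. This gives
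\begin{equation}\label{above}
\ve\log(u_\ve/\Psi_0)\le\max_jE_j+o(1)\quad\text{uniformly in }\Omega .
\end{equation}

Let $\mathcal I$ be the set of indices maximizing $E_j$. We claim that $\overline\jmath\in\mathcal I$. Put $d=\min_{j\in\mathcal I}d_j$, and take $a=\exp((\alpha-d)/\ve)$ with a small $\alpha>0$. Then
$$
\max_{j\in\mathcal I}\ \lim\ve\log(u_\ve/\Psi_a)(\xi_j)=\max_jE_j-(1-\theta)\alpha .
$$
For $j\notin\mathcal I$, the corresponding limit is at most $E_j$, which is smaller if $\alpha$ is small. So, along a subsequence, the maximum of $u_\ve/\Psi_a$ is attained near some $\xi_j$ with $j\in\mathcal I$. There $h_\ve=o(a)$, and Lemma~\ref{l:max} applies to $h=h_\ve+a$. It gives $\sigma_j=\overline\sigma$, that is, $j=\overline\jmath$. This proves the claim.

Since $E_{\overline\jmath}=\theta\mu\tilde V(\overline\xi)$, inequality \eqref{above} becomes
$$
\ve\log u_\ve\le(1-\theta)\,\ve\log h_\ve+C\theta+o(1)\quad\text{in }\Omega .
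$$
As $\theta$ is arbitrary, this and \eqref{below} show that $\ve\log(u_\ve/h_\ve)\to0$ uniformly on compact subsets of $\Omega$. They also show that $\ve\log\max u_\ve\to0$, so the change of normalization is harmless. This finishes the proof of Theorem~\ref{main}. \hfill$\square$

\section{Example}\label{s:ex}

Let $V$ be a smooth Morse function on $\overline\Omega$ with at least one critical point, and with none on $\partial\Omega$. Let $f$ be any measurable vector field supported in $B_1$, and let $\psi:\R^N\to B_1$ be measurable. Denote by $y_i$ the Poisson points, and put
$$
b(x,y,\omega)=\nabla V(x)+\kappa\beta(y,\omega),\qquad\beta(y,\omega)=\psi\Bigl(\sum_if(y-y_i)\Bigr).
$$
In general $\beta$ has no symmetry and is neither potential nor solenoidal. Theorem~\ref{main} applies for $N\ge3$ and small $\kappa$. Suppose that $V$ has no local maximum. Then $\lambda_\ve/\ve$ converges almost surely to a negative constant. Suppose further that one critical point has a smaller sum of positive Hessian eigenvalues than all the others. Then the ground state selects the zero of the effective drift next to that point.

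The restriction on the dimension cannot simply be dropped. Take $N=1$, $\Omega=(-1,1)$ and $V=x^2/2$. Let $\beta$ be centred, with $\int_\R\EE[\beta(0)\beta(y)]\,dy>0$. Formula \eqref{asym} would predict a limit close to $-1$. Here $L_\ve u=e^{-U}(e^Uu')'$ with $U(y)=\ve y^2/2+\kappa\int_0^y\beta$. On the interval $|y|\le\ve^{-1/2}$ the first term of $U$ is bounded. By the invariance principle, with probability tending to $1$ this interval contains points $y_1<y_2<y_3$ such that
$$
U(y_2)\ge\max\{U(y_1),U(y_3)\}+\ve^{-1/5}.
$$
In the Rayleigh quotient, use a test function that equals $1$ on $[y_1,y_3]$ and drops to $0$ over a unit length on each side. This gives $|\lambda_\ve|\le C\exp(-\ve^{-1/5})$. So $\lambda_\ve/\ve\to0$ in probability, for every $\kappa>0$.

\appendix
\section{Positive solutions of the Ornstein--Uhlenbeck equation}

We drop the index $j$ in $\mathcal A_j,\sQ_j,\sB_j,\sH_j,\sG_j$. Recall that $\sQ>0$ and $\sB z\cdot\sH z\ge c|z|^2$. In particular, $\sB$ has no eigenvalue on the imaginary axis. By the theory of Riccati equations \cite{LR}, there is a unique symmetric $\sG$ such that $4\sG\sQ\sG=\sG\sB+\sB^T\sG$ and $\sB-4\sQ\sG$ is stable. The eigenvalues of $\sB-4\sQ\sG$ are those of $\sB$, with the unstable ones reflected in the imaginary axis. Taking traces, we get $-2\tr(\sQ\sG)=\sigma(\sB)$. Hence $w_0=e^{-\sG z\cdot z}$ solves $\mathcal Aw_0=\sigma(\sB)w_0$, as in \cite{PR}.

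\begin{lem}\label{l:OU}
(i) The first Dirichlet eigenvalue of $\mathcal A$ in $B_R$ has a limit as $R\to\infty$, and this limit is at least $\sigma(\sB)$.

\smallskip\noindent
(ii) Let $\mu'>0$ be small, and put $\phi=\exp(-\frac12\mu'\,\sH z\cdot z)$. Suppose that $\mathcal Aw=\sigma w$ in $\R^N$, where $\sigma\ge\sigma(\sB)$, $0\le w\le\phi$ and $w\not\equiv0$. Then $\sigma=\sigma(\sB)$, and $w$ is a multiple of $w_0$.
\end{lem}

\begin{proof}
(i) The eigenvalues are negative and increase with $R$. Let $\sigma$ be their limit. By the Harnack inequality, the normalized eigenfunctions converge along a subsequence to a positive solution of $\mathcal Aw=\sigma w$ in $\R^N$. If $\sigma<\sigma(\sB)$, then $w/w_0$ is positive and strictly superharmonic for the operator $\tr(\sQ D^2)+(\sB-4\sQ\sG)z\cdot\nabla$. This is impossible, because the corresponding diffusion is recurrent.

(ii) Let $\hat\phi=\phi\,e^{\alpha|z|^2}$, with $\alpha>0$ small compared with $\mu'$. Then $\mathcal A\hat\phi\le(C-c\mu'|z|^2)\hat\phi$. So $(\mathcal A-\sigma)\hat\phi<0$ outside some ball $B_R$. Let $a$ be the maximum of $w/w_0$ on $\overline B_R$. The function $w-aw_0$ is a subsolution for $\mathcal A-\sigma$. The quotient $(w-aw_0)/\hat\phi$ is nonpositive on $\overline B_R$, and its upper limit at infinity is nonpositive. It cannot have a positive maximum outside $B_R$. Thus $w\le aw_0$ everywhere, with equality at some point. By the strong maximum principle $w=aw_0$, and so $\sigma=\sigma(\sB)$.
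\end{proof}

\end{document}
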